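\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cat}[1]{{\mathscr #1}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ses}[3]{#1\rightarrowtail #2\twoheadrightarrow #3}

\begin{document}

\title{A short proof of primitive generation of Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Greenstein proved that the Hall algebra of a profinitary and
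cofinitary exact category is minimally generated by its primitive elements.
We give a one-page proof, by induction on the size of endomorphism rings, which
needs no structure theory of coalgebras or of Grothendieck monoids. The proof
does not use cofinitarity. We also show that this hypothesis holds
automatically, as Berenstein and Greenstein conjectured.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the work of Ringel and Green \cite{Ringel,Green}, the simple representations
of an acyclic quiver over a finite field generate the positive part of a quantum
group inside the twisted Hall algebra. Outside Dynkin type this subalgebra is
proper. Sevenhant and Van den Bergh \cite{SV} showed that the missing generators
can be chosen primitive, that is, satisfying
$\Delta(v)=v\otimes1+1\otimes v$.

Berenstein and Greenstein \cite{BG} found that primitive generation persists for
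exact categories, where $\Delta$ is generally not compatible with the product.
They imposed two finiteness conditions, \emph{profinitarity} and
\emph{cofinitarity}, which are recalled in~\S\ref{subs:monoid}. Our purpose is to
give a short proof of their result \cite[Main Theorem~1.2]{BG}, using only the
first condition.

\begin{maintheorem}\label{th:main}
Let $\cat A$ be a profinitary exact category, and let $V$ be the space of
primitive elements in its Hall algebra $H_{\cat A}$. Then $V$ generates
$H_{\cat A}$, and it does so minimally: $V\cap\sum_{r\ge2}V^r=0$.
\end{maintheorem}

A more precise statement (Theorem~\ref{th:decomp}) is proved
in~\S\ref{subs:proof}.

The only earlier proof known to us in this generality is that of~\cite{BG}. It
studies invariant pairings on comodules and shows that the orthogonal complement
of a subalgebra is a coideal. It then finds a quasi-primitive element in that
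coideal by means of the coradical filtration, and finally computes the coradical
from a bound on the length of decompositions in the Grothendieck monoid
$\Gamma_{\cat A}$ (see \cite[\S5.2, \S\S6.1--6.4]{BG}). We need none of these
steps, and we do not even use the coassociativity of~$\Delta$.

Instead we combine one identity with one inequality. The identity says that
primitive elements are those orthogonal to $1$ and to all proper products, with
respect to Green's positive definite form. This idea is not new. For quivers it
is the method of \cite[Lemma~3.1, Proposition~3.2]{SV}; see also
\cite[\S\S1--2]{DL}. It occurs already in Zelevinsky's theory of positive
self-adjoint Hopf algebras (\cite{Zel}, \cite[\S3.1]{GR}). In those settings one
can conclude by induction on the total dimension or degree. A profinitary
category, however, may have no positive additive degree at all, as we show in
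Section~\ref{sec:example}.

The inequality takes the place of such a degree. For $\gamma\in\Gamma_{\cat A}$
let $s_\gamma$ be the largest number of endomorphisms of an object of
class~$\gamma$. This number appears in \cite[\S5.2]{BG} as a bound on the length
of decompositions of~$\gamma$. Our observation is that it increases strictly when
a non-zero object is added, so that one can induct on it directly. The general
theorem is then no harder than the case of quivers.

Counting endomorphisms also shows that the second condition of~\cite{BG} is
redundant.

\begin{theorem}\label{th:cof}
If $\cat A$ is a profinitary exact category, then $\cat A$ is cofinitary and
$\Gamma_{\cat A}$ is locally finite.
\end{theorem}

This confirms \cite[Conjecture~1.6]{BG}. The case of full exact subcategories of
profinitary abelian categories and the case of finitely generated
$\Gamma_{\cat A}$ were settled in \cite[Corollary~1.5]{BG}. We prove
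Theorem~\ref{th:cof} in Section~\ref{sec:cof}. Neither that section nor
Section~\ref{sec:example} is used in the proof of the Main Theorem.

\section{Definitions and main results}

\subsection{The Grothendieck monoid}\label{subs:monoid}
Throughout, $\cat A$ is an essentially small exact category in the sense of
Quillen, and all its $\Hom$ sets are finite. We write $[X]\in\Iso\cat A$ for the
isomorphism class of~$X$. Recall that split sequences are exact, and that so is
the direct sum of two short exact sequences
\cite[Lemma~2.7, Proposition~2.9]{Buh}.

Let $\equiv$ be the smallest equivalence relation on $\Iso\cat A$ such that
$[X]\equiv[A\oplus B]$ for every short exact sequence $\ses BXA$. Denote the
equivalence class of $[X]$ by~$|X|$. Taking the direct sum with $\ses ZZ0$ shows
that $|X|=|Y|$ implies $|X\oplus Z|=|Y\oplus Z|$. So the classes form an abelian
monoid $\Gamma_{\cat A}$ under $|A|+|B|=|A\oplus B|$, called the
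\emph{Grothendieck monoid}. It is \emph{locally finite} if, for each $\gamma$,
the equation $\alpha+\beta=\gamma$ has finitely many solutions.

Following \cite{BG}, we call $\cat A$ \emph{profinitary} if every equivalence
class is finite. We call it \emph{cofinitary} if, for each $X$, only finitely many
pairs $([A],[B])$ occur in short exact sequences $\ses BXA$. For profinitary
$\cat A$ we have the positive integers
\[
s_\gamma=\max\{\#\End X\,:\,|X|=\gamma\},\qquad \gamma\in\Gamma_{\cat A}.
\]

\subsection{The Hall algebra and its comultiplication}
Let $\cat A$ be profinitary. Put $a_X=\#\Aut X$, and let $e_{AB}^X$ be the number
of pairs of morphisms which form a short exact sequence $\ses BXA$. The
\emph{Hall algebra} $H=H_{\cat A}$ is the $\QQ$-vector space with basis
$\Iso\cat A$, with product and comultiplication
\begin{equation}\label{eq:def}
[A][B]=\sum_{[X]}\frac{e_{AB}^X}{a_Aa_B}\,[X],\qquad
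\Delta([X])=\sum_{[A],[B]}\frac{e_{AB}^X}{a_X}\,[B]\otimes[A].
\end{equation}
These are the conventions of~\cite{BG}. The product is associative, with unit
$1=[0]$ (see \cite{Ringel,Hub}). The second sum is read as a formal linear
combination; its finiteness, which follows from Theorem~\ref{th:cof}, will play
no role.

Let $H_\gamma$ be the span of the $[X]$ with $|X|=\gamma$. Then
$H=\bigoplus_\gamma H_\gamma$, each $H_\gamma$ is finite dimensional, and
$[A][B]\in H_{|A|+|B|}$. \emph{Green's form} \cite{Green} is the symmetric
bilinear form on $H$ given by
\[
\lr{[X],[Y]}=\delta_{[X],[Y]}/a_X .
\]
It is positive definite, and the spaces $H_\gamma$ are pairwise orthogonal.

\subsection{Primitive generation}
Let $H^+=1^\perp$ be the span of the $[X]$ with $X\ne0$, and set
\[
V=\{v\in H\,:\,\Delta(v)=v\otimes1+1\otimes v\},\qquad P=H^+H^+ .
\]
Thus $P$ is spanned by the \emph{proper products} $[A][B]$, where $A,B\ne0$.

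\begin{theorem}\label{th:decomp}
For every profinitary exact category $\cat A$ there is an orthogonal
decomposition
\[
H=\QQ1\oplus V\oplus P,\qquad\text{and}\qquad P=\sum_{r\ge2}V^r .
\]
\end{theorem}

This contains both assertions of Main Theorem~\ref{th:main}. In the language
of~\cite{BG} it shows that $H$ is a quasi-Nichols algebra, which is the
formulation given in \cite[Theorem~2.18]{BG}.

\section{An example}\label{sec:example}

The following example explains why we do not induct on a length or a dimension.
Consider coherent sheaves on $\mathbb P^1$ over a finite field. Each of them has
the form $F=T\oplus\OO(n_1)\oplus\dots\oplus\OO(n_r)$, where $T$ is torsion and
$r=\rk F$ (see e.g.~\cite{BK}). Let $\cat A$ be the full subcategory of those $F$
for which $n_i\ge-\rk F$ for all~$i$.

\begin{proposition}
The category $\cat A$ is exact and profinitary, but no additive map
$\ell:\Gamma_{\cat A}\to\mathbb R$ is positive on the classes of all non-zero
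objects.
\end{proposition}

\begin{proof}
We have $n_i\ge-m$ for all $i$ if and only if $\mathrm H^1(F(m-1))=0$. Let
$\ses BXA$ be an exact sequence of sheaves with $A,B\in\cat A$, and put
$m=\rk X\ge\rk A,\rk B$. Then $\mathrm H^1$ vanishes on $A(m-1)$ and $B(m-1)$,
hence on $X(m-1)$. So $\cat A$ is closed under extensions, and is therefore exact.
Its $\Hom$ sets are finite.

Rank and degree are constant on equivalence classes. Once they are fixed, the
inequalities $n_i\ge-r$ and $\deg T\ge0$ leave finitely many choices for the
$n_i$ and for $\deg T$. Over a finite field there are finitely many torsion
sheaves of each degree, up to isomorphism. Hence $\cat A$ is profinitary.

Let $S$ be the skyscraper sheaf at a rational point~$x$. For $r\ge1$ the sequence
$\ses{\OO(-r)^{\oplus r}}{\OO^{\oplus r}}{\OO_{rx}^{\oplus r}}$ lies in $\cat A$,
and its last term is an iterated extension of $r^2$ copies of~$S$. Thus
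\[
r|\OO|=|\OO(-r)^{\oplus r}|+r^2|S| .
\]
A map $\ell$ as in the statement would satisfy $\ell(|\OO|)>r\,\ell(|S|)>0$ for
all $r\ge1$, which is impossible.
\end{proof}

In particular, the grading of $H_{\cat A}$ by $\Gamma_{\cat A}$ cannot be
coarsened to a connected $\ZZ_{\ge0}$-grading.

\section{Green's form and proof of the main theorem}

In this section $\cat A$ is an arbitrary profinitary exact category.

\subsection{An identity and an inequality}
The first lemma is the analogue of \cite[Lemma~3.1]{SV}.

\begin{lemma}\label{lem:orth}
An element $v\in H$ is primitive if and only if it is orthogonal to $1$ and to
all proper products.
\end{lemma}

\begin{proof}
The coefficient of $[B]\otimes[A]$ in $\Delta(v)$ equals $a_Aa_B\lr{[A][B],v}$,
because by~\eqref{eq:def} both numbers are $e_{AB}^X/a_X$ when $v=[X]$. Since
$v=\sum_{[X]}a_X\lr{[X],v}[X]$, the terms with $A=0$ add up to $v\otimes1$, and
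those with $B=0$ add up to $1\otimes v$. The term $\lr{1,v}\,1\otimes1$ belongs
to both groups. Hence
\[
\Delta(v)-v\otimes1-1\otimes v
=-\lr{1,v}\,1\otimes1+\sum_{[A],[B]\ne[0]}a_Aa_B\lr{[A][B],v}\,[B]\otimes[A],
\]
and the lemma follows by comparing coefficients.
\end{proof}

\begin{lemma}\label{lem:s}
If $A,B\ne0$ and $\gamma=|A|+|B|$, then $s_{|A|}<s_\gamma$ and
$s_{|B|}<s_\gamma$.
\end{lemma}

\begin{proof}
Choose $A'$ with $|A'|=|A|$ and $\#\End A'=s_{|A|}$. Then $|A'\oplus B|=\gamma$.
As $\mathrm{id}_B\ne0$, we get
\[
s_\gamma\ge\#\End(A'\oplus B)\ge\#\End A'\cdot\#\End B\ge2s_{|A|}.
\]
The same argument applies to~$B$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:decomp}}\label{subs:proof}
Let $R$ be the unital subalgebra generated by~$V$, and suppose that $R\ne H$.
Among all $\gamma$ with $H_\gamma\not\subset R$, choose one with $s_\gamma$
smallest. Since $H_\gamma$ is finite dimensional, it contains some $v\ne0$
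orthogonal to its proper subspace $R\cap H_\gamma$.

Let $w$ be either $1$ or a proper product $[A][B]$; in both cases $w$ is
homogeneous. If its degree is not $\gamma$, then $\lr{w,v}=0$. If its degree
is~$\gamma$, then $w\in R\cap H_\gamma$. Indeed, this is clear for $w=1$, and for
$w=[A][B]$ both factors lie in $R$ by Lemma~\ref{lem:s} and the choice
of~$\gamma$. So again $\lr{w,v}=0$. By Lemma~\ref{lem:orth}, $v$ is primitive.
But then $v\in R\cap H_\gamma$, so $\lr{v,v}=0$, contrary to positive
definiteness. Therefore $R=H$, that is,
\begin{equation}\label{eq:gen}
H=\QQ1+V+\sum_{r\ge2}V^r .
\end{equation}

An extension of non-zero objects is non-zero, so $P\subset H^+$. Together with
Lemma~\ref{lem:orth}, this shows that $\QQ1$, $V$ and $P$ are pairwise
orthogonal. Their sum is direct by positive definiteness. Moreover $V\subset H^+$,
so $\sum_{r\ge2}V^r\subset P$. Comparing with~\eqref{eq:gen}, we conclude that
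$H=\QQ1\oplus V\oplus P$ and $P=\sum_{r\ge2}V^r$.\qed

\section{Proof of Theorem~\ref{th:cof}}\label{sec:cof}

Fix $\gamma\in\Gamma_{\cat A}$, and let $X_1,\dots,X_n$ represent the isomorphism
classes in~$\gamma$. If $|A|+|B|=\gamma$, then $A\oplus B\cong X_i$ for some~$i$.
Under such an isomorphism the projection onto $A$ becomes an element
$p\in\End X_i$, for which $B$ is a kernel of $p$ and $A$ is a kernel of
$\mathrm{id}-p$. So $(i,p)$ determines $([A],[B])$, and
\[
\#\{([A],[B])\,:\,|A|+|B|=\gamma\}\le\sum_{i=1}^n\#\End X_i<\infty .
\]
Every solution of $\alpha+\beta=\gamma$ comes from a pair in this finite set, so
$\Gamma_{\cat A}$ is locally finite. The end terms of any short exact sequence
$\ses BXA$ with $|X|=\gamma$ also form a pair in this set, so $\cat A$ is
cofinitary.\qed

\begin{thebibliography}{10}

\bibitem{BK}
P.~Baumann and C.~Kassel,
\emph{The Hall algebra of the category of coherent sheaves on the projective
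line}, J. Reine Angew. Math. \textbf{533} (2001), 207--233.

\bibitem{BG}
A.~Berenstein and J.~Greenstein,
\emph{Primitively generated Hall algebras},
Pacific J. Math. \textbf{281} (2016), no.~2, 287--331.
Numbering refers to arXiv:1209.2770.

\bibitem{Buh}
T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem{DL}
B.~Deng and W.~Li,
\emph{Primitive elements in Ringel--Hall algebras of tame hereditary algebras},
arXiv:2603.08169 (2026).

\bibitem{Green}
J.~A.~Green, \emph{Hall algebras, hereditary algebras and quantum groups},
Invent. Math. \textbf{120} (1995), 361--377.

\bibitem{GR}
D.~Grinberg and V.~Reiner, \emph{Hopf algebras in combinatorics},
arXiv:1409.8356.

\bibitem{Hub}
A.~Hubery,
\emph{From triangulated categories to Lie algebras: a theorem of Peng and Xiao},
Trends in representation theory of algebras and related topics, Contemp. Math.,
vol.~406, Amer. Math. Soc., 2006, pp.~51--66.

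\bibitem{Ringel}
C.~M.~Ringel, \emph{Hall algebras and quantum groups},
Invent. Math. \textbf{101} (1990), 583--591.

\bibitem{SV}
B.~Sevenhant and M.~Van den Bergh,
\emph{A relation between a conjecture of Kac and the structure of the Hall
algebra}, J. Pure Appl. Algebra \textbf{160} (2001), 319--332.

\bibitem{Zel}
A.~V.~Zelevinsky,
\emph{Representations of finite classical groups. A Hopf algebra approach},
Lecture Notes in Math., vol.~869, Springer, 1981.

\end{thebibliography}

\end{document}
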